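# Reentrant Phase Transition and Exact Clapeyron Equation of Kerr–AdS Black Holes in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maxwell equal area law is applied to $d$-dimensional Kerr–AdS black holes with no expansion in the rotation. For $k$ nonzero angular momenta of arbitrary sizes, we prove that a reentrant phase transition occurs at some pressure if and only if $d\ge 2k+4$. When the nonzero angular momenta are equal and $d\ge 2k+3$, which includes all singly spinning black holes with $d\ge5$, we determine the whole $P$–$T$ diagram. The coexistence conditions reduce to one explicit equation, and the Clapeyron equation follows exactly. In five dimensions the coexistence curve is obtained in closed form.

## I. Introduction

A black hole in anti-de Sitter (AdS) spacetime can be in stable thermal equilibrium, and it can change phase [1]. At fixed charge or angular momentum, small and large black holes are separated by a first order transition [2,3]. If the cosmological constant is treated as a pressure [4], this transition closely parallels the condensation of a van der Waals fluid [5].

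The Maxwell equal area law locates the transition. It was solved for the four-dimensional charged black hole in Ref. [6]. Zhao, Zhang, Ma and Zhao [7] used the ratio of the two specific volumes as a parameter, and derived coexistence curves and Clapeyron equations for charged and singly spinning black holes in $d$ dimensions. Their construction is made in the $P$–$v$ plane and, for rotating black holes, to lowest order in the rotation. Wei and Liu [8] pointed out that equality of the Gibbs free energies requires the $P$–$V$ or $T$–$S$ plane instead. Analytic coexistence curves are now available for higher-dimensional charged black holes [9]. Lee, Lee and Thakur [10] recently solved the four-dimensional Kerr–Newman–AdS case exactly and proved that its critical point is unique.

For rotating black holes above four dimensions, the phase diagrams have been obtained numerically. Altamirano, Kubizňák and Mann [11] discovered a reentrant large/small/large transition for one angular momentum and $d\ge6$. Wei, Cheng and Liu [12] computed the critical points for $5\le d\le9$. They found two of them for $d\ge6$ and conjectured the same picture for $d\ge10$. The five-dimensional coexistence curve was studied numerically in Ref. [13]. Several angular momenta can produce triple and higher multicritical points [14,15]. We know of no general criterion for reentrance, no proof of the singly spinning phase diagram in all dimensions, and no exact coexistence curve for these black holes.

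In this paper we supply all three. We show that reentrance depends only on the dimension and the number of nonzero angular momenta. For equal angular momenta we derive the complete phase diagram, which settles the conjecture of Ref. [12], and we replace the approximate Clapeyron equation of Ref. [7] by the exact one.

Section II treats arbitrary angular momenta. Section III treats equal ones and contains the coexistence curve and the Clapeyron equation. Section IV is a discussion. The units are $G_d=\hbar=k_B=c=1$.

## II. Black holes with arbitrary angular momenta

### A. Thermodynamics

Write $d=2K+1+\epsilon$ with $\epsilon=0$ or $1$. The Kerr–AdS black hole [16] has horizon radius $r$, AdS radius $l$ and $K$ rotation parameters with $\Xi_i=1-a_i^2/l^2>0$. Let $\omega$ be the area of the unit $(d-2)$-sphere, and put $2\mu=r^{\epsilon-2}(1+r^2/l^2)\prod(r^2+a_i^2)$. The thermodynamic quantities are [17,18]

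$$M=\frac{\omega\mu}{4\pi\prod\Xi_j}\Big(\sum\frac1{\Xi_i}-\frac{1-\epsilon}2\Big),\qquad J_i=\frac{\omega\mu a_i}{4\pi\Xi_i\prod\Xi_j},\qquad \Omega_i=\frac{a_i(1+r^2/l^2)}{r^2+a_i^2},$$

$$S=\frac\omega4r^{\epsilon-1}\prod\frac{r^2+a_i^2}{\Xi_i},\qquad T=\frac1{2\pi}\Big[r\Big(1+\frac{r^2}{l^2}\Big)\Big(\sum\frac1{r^2+a_i^2}+\frac\epsilon{2r^2}\Big)-\frac1r\Big],$$

$$P=\frac{(d-1)(d-2)}{16\pi l^2},\qquad V=\frac{4rS}{d-1}\Big[1+\frac{1+r^2/l^2}{(d-2)r^2}\sum\frac{a_i^2}{\Xi_i}\Big].\tag{2.1}$$

They obey the first law and the Smarr relation,

$$dM=T\,dS+\sum\Omega_i\,dJ_i+V\,dP,\qquad (d-3)M=(d-2)\Big(TS+\sum\Omega_iJ_i\Big)-2PV.\tag{2.2}$$

Since $\ln\mu$ is convex in $\ln r$, every state with $T>0$ is an outer horizon. As in Refs. [11,12], the equilibrium state is the black hole of least $G=M-TS$ among those with the given $T$, $P$ and $J_i$.

Suppose that exactly $k\ge1$ of the $J_i$ are nonzero, and take them positive. From now on, sums and products run over these $k$ indices. Define

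$$m=d-2,\qquad N=d-3,\qquad n=d-3-2k,\qquad \lambda=l^{-2},\qquad \rho=\lambda r^2,\qquad A=(m+1)\rho,$$

$$y_i=\frac{r^2\Xi_i}{r^2+a_i^2}\in(0,1),\qquad \delta_i=1-y_i,\qquad z_i=\frac\rho{y_i},\qquad w_i=\frac{z_i}{1+z_i},\qquad u=2\sum\delta_i .$$

We use the rescaled quantities $s=4S/\omega$, $j_i=8\pi J_i/\omega$, $t=4\pi T$, $g=16\pi G/\omega$ and $\mathcal V=m(m+1)V/\omega$. The identities $(1+\rho)/\Xi_i=1+z_i$ and $(1+\rho)a_i^2/(r^2\Xi_i)=\delta_i/y_i$ turn (2.1) into

$$s=\frac{r^m}{\prod y_i},\qquad j_i^2=s^2\frac{(1+z_i)\delta_i}{y_i},\qquad rt=A+N-u=A+n+2\sum y_i,\tag{2.3}$$

$$g=\frac sr\Big[1-\rho+2\sum\delta_i(1+z_i)\Big],\qquad \Omega_i=\frac{j_iy_i}{sr},\qquad \mathcal V=sr\Big(m-k+\sum\frac1{y_i}\Big).\tag{2.4}$$

At fixed $J_i$ the first law reads $dg=-s\,dt+\mathcal V\,d\lambda$.

An *isobar* is the set of states with given $P$ and $J_i$. At given $r$ and $s$, the second equation of (2.3) fixes each $y_i$ as an increasing function of $s$. The first equation then fixes $s$. Thus $r\in(0,\infty)$ parametrizes the isobar.

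Let $\theta=r\,d/dr$ along the isobar and $\nu=\theta\ln s$. Differentiating (2.3) gives

$$\theta\ln y_i=\frac{2\delta_i(\nu+w_i)}{1+w_i\delta_i},\qquad \nu=m-\sum\theta\ln y_i=\frac{m-2\Gamma}{1+2H},\tag{2.5}$$

where

$$H=\sum\frac{\delta_i}{1+w_i\delta_i},\qquad \Gamma=\sum\frac{w_i\delta_i}{1+w_i\delta_i}<\frac k2 .$$

Hence $0<\nu<m$. Along the isobar $s$ increases from $0$ to $\infty$ and each $y_i$ increases from $0$ to $1$. Also $t\to\infty$ as $r\to\infty$. We call a black hole *stable* if its heat capacity is positive, that is, if $\theta t>0$.

### B. Maxwell equal area law

Two black holes on one isobar with the same temperature $t_0$ satisfy

$$g_2-g_1=\int_{s_1}^{s_2}(t-t_0)\,ds.\tag{2.6}$$

The vanishing of (2.6) is the equal area law. Equation (2.6) also shows that a black hole on a descending part of $t(s)$ is never the equilibrium state, because the next larger black hole with the same temperature has lower $g$.

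Suppose first that $n\le0$, and let $r\to0$. If $n<0$, then $rt\to n$, so $t$ becomes negative. If $n=0$, then $m=2k+1$ and we use two consequences of (2.3),

$$y_i\ge s^2\delta_i/j_i^2,\qquad j_i^2y_i^2\le s^2(y_i+\rho).$$

The first gives $r^m\ge\text{const}\cdot s^{2k+1}$, so $s=O(r)$. The second then gives $y_i=O(r^2)$. Therefore $t\to0$.

In both cases, for every $T>0$ the function $M(S)-TS$ decreases at small $S$ and increases at large $S$. Its absolute minimum is attained by a black hole of temperature $T$. The equilibrium $G(T)$ is then a minimum of linear functions of $T$. It is concave and continuous, and the equilibrium entropy never decreases with $T$. So no reentrance is possible when $d\le2k+3$.

### C. The reentrant transition

Now let $n\ge1$, so that $m\ge4$. Then $t\to\infty$ at both ends of the isobar, and

$$lt=\sqrt{m+1}\;\frac{A+N-u}{\sqrt A}.\tag{2.7}$$

The lowest Schwarzschild–AdS temperature corresponds to $lt=t_{\rm Sch}\equiv2\sqrt{(m+1)N}$. We shall show that, as the pressure rises, the lowest temperature on the isobar passes discontinuously from the large black hole branch to a smaller black hole. Set

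$$u_0=\frac N{(m+2)(2m+3)},\qquad A_0=\frac{N(m+1)}{m+2},\qquad \bar t=2\sqrt{(m+1)(N-u_0)}.$$

**The large branch.** Assume that $u<u_0$ at $A=A_0$, and hence for all $A\ge A_0$. By (2.5),

$$\kappa_i\equiv-\theta\ln\delta_i=\frac{2y_i(\nu+w_i)}{1+w_i\delta_i}<2m+2,\qquad \sum\theta\ln y_i<(m+1)u<\frac12 .$$

It follows that $\nu>m-\frac12$, that $\kappa_i>2$, and that $0<\theta\ln w_i<2$. So $w_i$ increases and $w_i\delta_i$ decreases. Then $H$ and $\Gamma$ decrease, $\nu$ increases, and $\kappa_i$ increases. Consequently $\theta^2\delta_i\le\kappa_i^2\delta_i$.

The function $\Psi=r\,\theta t=A-N+u-\theta u$ therefore obeys

$$\Psi<A-N+(2m+3)u,\qquad \theta\Psi>2A-(2m+2)(2m+3)u.$$

Thus $\Psi<0$ at $A_0$ and $\theta\Psi>0$ for $A\ge A_0$. Clearly $\Psi>0$ for $A\ge N$. In the region $A\ge A_0$ the temperature has exactly one stationary point. It is a nondegenerate minimum $t_L$, located at $A<N$, and $lt_L>\bar t$ by (2.7). The black holes beyond this point form the *large branch*.

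**A smaller black hole with lower temperature.** Mark by a star the point of the isobar at which $\min_iy_i=\frac12$. There $1\le u_*\le k<N$. We write (2.3) as

$$j_i^2\lambda^m=\frac{\rho^m(1+z_i)\delta_i}{y_i\prod_p y_p^2}.\tag{2.8}$$

This shows that $A_*$ goes continuously from $0$ to $\infty$ as $\lambda$ does. Let $\lambda_1$ be the first value of $\lambda$ at which

$$\sqrt{A_*}=\sqrt{N-u_0}-\sqrt{u_*-u_0}.$$

By (2.7), $lt_*=\bar t$ at $\lambda_1$. For all $\lambda\le\lambda_1$ we have $\sqrt{A_*}\le(\sqrt N-\sqrt{u_*})/\sqrt{1-u_0}$, that is,

$$\frac{A_*}{A_0}\le C\Big(1-\sqrt{u_*/N}\Big)^2,\qquad C=\frac{m+2}{(m+1)(1-u_0)}.\tag{2.9}$$

We now verify the assumption $u(A_0)<u_0$ for these pressures. At $A_0$, the right side of (2.8) is at least $\rho_0^m(1+\rho_0)\delta_i$, where $\rho_0=A_0/(m+1)$. At the starred point it is at most $2\rho_*^m(1+2\rho_*)4^{u_*}\delta_{i*}$, because $1-\delta\ge4^{-\delta}$ for $0\le\delta\le\frac12$. Summing over $i$ gives

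$$u(A_0)\le\frac{2(1+2\rho_*)}{1+\rho_0}\;C^m\;u_*4^{u_*}\Big(1-\sqrt{u_*/N}\Big)^{2m}.\tag{2.10}$$

With $\xi=\sqrt{u_*/N}$, the logarithmic derivative of the last three factors with respect to $u_*$ is

$$\frac1{u_*}+\ln4-\frac m{N\xi(1-\xi)}<1+\ln4-4<0 .$$

We may therefore replace $u_*$ by $1$ in (2.10). Consider

$$F(N)=\frac{12\,C^m}{u_0}\big(1-N^{-1/2}\big)^{2m}.$$

For $N=3,\dots,8$, substitution gives $F\approx0.67,\ 0.72,\ 0.67,\ 0.60,\ 0.51,\ 0.44$. For $N\ge9$ we use $C^m<e^{3/2}$ and $\ln(1-x)\le-x-x^2/2$ to get

$$F(N)<12\,e^{1/2}\,\frac{(N+3)(2N+5)}N\,e^{-2\sqrt N-2/\sqrt N}.$$

This bound is below $0.8$ at $N=9$. It decreases with $N$, since its logarithmic derivative is less than $1/N-(N-1)N^{-3/2}$. Hence $F(N)<1$ for all $N\ge3$.

In particular, (2.9) gives $\rho_*<\rho_0<1$, so the first factor in (2.10) is at most $3$. We conclude that $u(A_0)\le F(N)u_0<u_0$ for all $\lambda\le\lambda_1$.

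**The transition.** Let $t_S$ be the least temperature in the region $A\le A_0$. Both $t_S$ and $t_L$ are continuous on $(0,\lambda_1]$. At $\lambda_1$ we have $lt_S\le\bar t<lt_L$.

For small $\lambda$ the order is reversed. Indeed, $lt$ is large at small $A$ because $N-u>n$. On the rest of $A\le A_0$, Eq. (2.8) shows that $u\to0$ uniformly as $\lambda\to0$. Hence $lt_S>t_{\rm Sch}>lt_L$.

Let $\lambda_z$ be the first value at which $t_S=t_L$, and take $\lambda$ slightly below it. As the temperature rises, three things happen.

1. For $t_L\le t<t_S$, all black holes have $A>A_0$. The equilibrium state lies on the large branch.
2. At $t=t_S$, a black hole with $A<A_0$ appears. At $\lambda_z$ its free energy is strictly below that of the large black hole, because the integrand of (2.6) is nonnegative and not identically zero. By continuity this remains true slightly below $\lambda_z$. So $G$ jumps downward.
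3. At high temperature the large branch is again the equilibrium state. All other black holes have $\rho<1$, and so $g>0$ by (2.4), while $g\to-\infty$ on the large branch.

Together with Sec. II B, this proves the following.

> **Result 1.** Fix $k\ge1$ nonzero angular momenta of arbitrary sizes, the others being zero. If $d\ge2k+4$, there is an open interval of pressures in which, with rising temperature, the equilibrium state leaves the large branch by a zeroth order transition and later returns to it. If $d\le2k+3$, then at every pressure $G(T)$ is continuous and $S(T)$ is nondecreasing, so there is no reentrance.

## III. Black holes with equal angular momenta

### A. Thermodynamics

Let the $k$ nonzero angular momenta all equal $J$, and let $n\ge0$. The case $k=1$ is the singly spinning black hole with $d\ge5$. We drop the index $i$ and put

$$b=m-k,\qquad \eta=y/\delta,\qquad c=2k+1+w+\eta .$$

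In Secs. III A and III B we set $l=1$, so that $j$ stands for $j\lambda^{m/2}$ and increases with $P$ at fixed $J$. Equations (2.3) become

$$2ky=tr-n-(m+1)r^2,\qquad j^2=\frac{r^{2m}(y+r^2)(1-y)}{y^{2k+2}}.\tag{3.1}$$

A prime will denote $d/dr$ at fixed $t$. The logarithmic slopes of $y$ at fixed $t$ and at fixed $j$ are

$$X=\frac{ry'}y=1+\frac{n-A}{2ky},\qquad Y=\theta\ln y=\frac{2(m+w)}c<\frac mk .$$

In terms of them,

$$r\,\theta t=2ky\,(Y-X),\qquad \psi\equiv(\ln j^2)'=\frac cr\,(Y-X).\tag{3.2}$$

The stable states have $Y>X$, and the *spinodal* is the curve $Y=X$.

We shall also need

$$Q=2by+A-n=2y(m-kX),\qquad \theta\ln\Omega=-\frac{\eta\,Q}{c\,(y+\rho)}.\tag{3.3}$$

At a stable or spinodal state $X\le Y<m/k$, so $Q>0$. Since $Q$ increases along the isobar, it stays positive at all larger entropies, and $\Omega$ decreases there.

**The spinodal as a graph.** At fixed $y$,

$$\frac{\partial(Y-X)}{\partial z}=\frac{m+1}{2k}+\frac{2(\eta-n)}{c^2(1+z)^2}>\frac{m+1}{2k}-\frac{2n}{(2k+1)^2}>0 .$$

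At $z=0$, the difference $Y-X$ has the sign of the concave quadratic

$$f(y)=4kb\,y(1-y)-2ky-n\,[1+2k(1-y)].\tag{3.4}$$

Let $I$ be the interval of $(0,1)$, possibly empty, on which $f\ge0$. For each $y\notin I$ there is exactly one spinodal state. Denote its temperature by $\tau(y)$ and its angular momentum by $j_s(y)$. Both extend continuously to $I$ with the values $\tau=\infty$ and $j_s=0$. A state is stable exactly when $j>j_s(y)$.

On the spinodal $\psi=0$, so $dj_s=(\partial j/\partial t)_r\,d\tau$. By (3.1), $(\partial j/\partial t)_r<0$. Thus $j_s$ and $\tau$ vary in opposite directions. Their stationary points are the multiple zeros of $\psi$, and these are the critical points, $\partial_ST=\partial_S^2T=0$.

On the spinodal we also have $N-u-A=2kyY>0$. This gives $\rho<1$ and fixes the behaviour at the two ends.

- As $y\to1$, $j_s\to0$ and $\tau=2\sqrt{(m+1)(N-2k\delta)}+O(\delta^2)$. So $\tau$ tends to $t_{\rm Sch}$ from below.
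- If $n\ge1$, then as $y\to0$, $j_s\to\infty$ and $\tau\to t_\infty\equiv2\sqrt{n(m+1)}$. Every state has $t>t_\infty$.

The shape of $\tau$ follows from three further facts.

**(a) Number of spinodal states at one temperature.** *For $n\ge1$ there are at most two if $t\ge t_{\rm Sch}$ and at most three if $t<t_{\rm Sch}$, counted with multiplicity. For $n=0$ the bounds are one and two.*

At fixed $t$, $\psi$ is the rational function

$$\psi=\frac{2m}r+\frac1{r-\alpha}+\frac1{r-\alpha'}-y'\Big(\frac{2k+2}y+\frac1{1-y}\Big),$$

where $\alpha<\alpha'$ are the roots of $2k(y+r^2)=tr-n-(n+2)r^2$. Let $R=t/[2(m+1)]$ be the position of the maximum of $y(r)$, and let $r_a$ be the smaller root of $y$. For $n\ge1$,

$$0<\alpha<r_a<R<\alpha'.$$

Spinodal states have $y>0$ and $X>0$, so they lie in $(r_a,R)$. We count the zeros of $\psi$ in the half plane $\operatorname{Re}r<R$.

On the line $r=R+ih$, $y$ is real and $y'$ is imaginary. Hence

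$$\operatorname{Re}\psi=\frac{2mR}{R^2+h^2}+\frac{R-\alpha}{(R-\alpha)^2+h^2}-\frac{\alpha'-R}{(\alpha'-R)^2+h^2}.$$

Since $t/[2(n+2)]\le\alpha'\le t/(n+2)$, the ratio $\chi=(\alpha'-R)/R$ lies between $2k/(n+2)$ and $m$. The last fraction is at most $\max(\chi,1/\chi)\,R/(R^2+h^2)$, which is less than the first. So $\operatorname{Re}\psi>0$ on the line.

The only possible poles on the line are roots of $y=1$. Their residues are positive. We pass them on the right along small semicircles, on which $\operatorname{Re}\psi$ stays positive.

Close the contour by a large semicircle on the left, where $\psi\simeq2(n+1)/r$. The argument of $\psi$ changes by $-\pi$ along the line and by $-\pi$ along this semicircle. The number of enclosed zeros is therefore one less than the number of enclosed poles.

The enclosed poles are $0$, $\alpha$, $r_a$ and the enclosed roots of $y=1$. There is one such root if $t\ge t_{\rm Sch}$ and there are two if $t<t_{\rm Sch}$. This gives three or four zeros, respectively. One of them lies in $(0,\alpha)$, between two poles of positive residue, and is not a spinodal state. This proves (a) for $n\ge1$.

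For $n=0$ the poles $0$, $\alpha$ and $r_a$ merge into one simple pole, and the same count gives one or two zeros.

**(b) For $n\ge1$, $\tau$ has no stationary point with $y\le\frac12$.** At fixed $t$ we have $r\psi=2(m+w)-cX$ and $rX'=X-X^2-(m+1)z/k$. Therefore

$$r(r\psi)'=w(1-w)(2-X)^2-\eta(1+\eta)X^2+c\Big[X^2-X+\frac{(m+1)z}k\Big]>X\big[c(X-1)-\eta(1+\eta)X\big].$$

At a zero of $\psi$ we have $cX=2(m+w)$. For $\eta\le1$ this gives

$$c(X-1)=m+w+n-\eta\ge m+w .$$

It also gives $\eta(1+\eta)X\le m+w$, because $c\ge3+\eta\ge2\eta(1+\eta)$. The zero is thus simple.

**(c) For $n\ge1$, $\tau(\frac12)>t_{\rm Sch}$.** At $y=\frac12$, the inequality $t\le t_{\rm Sch}$ implies $\sqrt A\ge\sqrt N-\sqrt k$. Hence $X\le2\sqrt{N/k}-2$. Put $\xi=(n-1)/(2k+3)\ge0$. Then $N/k\le3+5\xi<(2+\xi)^2$, and so $X<2+2\xi\le Y$. Such a state is not on the spinodal.

**Shape of the spinodal.** Take $n\ge1$. Let $[y_-,y_+]=I$. If $I$ is empty, let $y_-=y_+$ be a point where $\tau$ is largest.

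Every level from $t_{\rm Sch}$ up to, but not including, the maximum of $\tau$ is attained on both sides of $[y_-,y_+]$. By (a) it is attained exactly once on each side. So the set where $\tau\ge t_{\rm Sch}$ is an interval, on which $\tau$ rises to its maximum and then falls.

By (c) this interval contains $y=\frac12$. By (b), $\tau$ increases from $t_\infty$ on the left of it. On the right, $\tau$ dips below $t_{\rm Sch}$ and returns to it as $y\to1$. Every level in the dip has already been attained once on the left, so by (a) it occurs at most twice in the dip. The dip thus has a single minimum, at some $y_c$.

The count with multiplicity in (a) excludes any further stationary point. In terms of $j_s$, we have shown that

$$j_s:\quad \infty\ \searrow\ j_-\ \text{ on }(0,y_-),\qquad j_-\ \nearrow\ j_c\ \text{ on }(y_+,y_c),\qquad j_c\ \searrow\ 0\ \text{ on }(y_c,1).\tag{3.5}$$

For $n=0$, $I=(0,\,1-1/(2b)]$. The same argument gives (3.5) with the first piece absent and $j_-=0$.

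Let $P_-$ and $P_c$ be the pressures corresponding to $j_-$ and $j_c$. By (3.5), there are two stable branches for $P_-<P<P_c$, which we call small and large. At other pressures there is only one.

The critical point at $P_c$ always exists. A second one, at $y_-$, has positive pressure exactly when $I$ is empty. By (3.4) this means

$$k(3n+2k+1)^2<4n(2k+1)(n+k+1).\tag{3.6}$$

The second critical point lies on a descending part of $t(s)$, so it is never an equilibrium state. For $k=1$, condition (3.6) says $d\ge7$. For $d=6$, $I$ is the single point $y=\frac12$, where $P=0$ and $S=2\pi J$. This is the zero-pressure critical point found numerically in Ref. [12].

### B. Maxwell equal area law and the coexisting phases

Let $1$ and $2$ label coexisting small and large black holes. We use ratios of the two phases as parameters, an idea used in Refs. [7,9] and, for the van der Waals fluid, in Ref. [19]. Write

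$$r_{2,1}=\sqrt{\bar\rho}\;e^{\pm x},\qquad y_{2,1}=\bar y\,e^{\pm\beta},$$

$$\sigma=mx-k\beta,\qquad \gamma=\sigma+x-\beta,\qquad p=2x-\beta,\qquad \phi=2\sigma-\beta .$$

Then $S_2/S_1=e^{2\sigma}$ and $\Omega_1/\Omega_2=e^{2\gamma}$. The quantities $x$, $\sigma$ and $\gamma$ are positive, the last by (3.3). So is $2\sigma-\gamma$, because $\theta\ln(sy/r)=m-1-(k-1)Y>0$.

From (2.3) and (2.4),

$$g=\frac sr\big[(2k+1)(1-\rho)+2k(z-y)\big],\qquad j^2=\frac{s^2}y\,(1-\rho+z-y).$$

Equality of $t$, $g$ and $j$ in the two phases therefore reads

$$[(m+1)\bar\rho-n]\sinh x=2k\bar y\sinh(x-\beta),\tag{3.7}$$

$$(2k+1)[\sinh(\sigma-x)-\bar\rho\sinh(\sigma+x)]+2k\Big[\frac{\bar\rho}{\bar y}\sinh\gamma-\bar y\sinh(2\sigma-\gamma)\Big]=0,\tag{3.8}$$

$$\sinh\phi-\bar\rho\sinh(\phi+2x)+\frac{\bar\rho}{\bar y}\sinh2\gamma-\bar y\sinh2\sigma=0.\tag{3.9}$$

Subtract $2\cosh\gamma$ times (3.8) from $2k$ times (3.9). The terms in $\bar\rho/\bar y$ cancel, leaving

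$$(2k+1)\sinh p-\sinh\phi+\bar\rho\,[\sinh(\phi+2x)+(2k+1)\sinh\beta]=2k\bar y\sinh2(x-\beta).$$

By (3.7), the right side equals $[(m+1)\bar\rho-n](\sinh p+\sinh\beta)$. Hence

$$\bar\rho=\frac{\sinh\phi-m\sinh p-n\sinh\beta}{\sinh(\phi+2x)-(m+1)\sinh p-(n+1)\sinh\beta}.\tag{3.10}$$

The division is legitimate. The denominator minus the numerator equals $4\sinh x\sinh\sigma\sinh\gamma>0$, so they cannot vanish together.

Equation (3.8) is a quadratic in $\bar y$ with exactly one positive root,

$$\bar y=\frac{D+\sqrt{D^2+16k^2\bar\rho\sinh\gamma\sinh(2\sigma-\gamma)}}{4k\sinh(2\sigma-\gamma)},\tag{3.11}$$

where $D=(2k+1)[\sinh(\sigma-x)-\bar\rho\sinh(\sigma+x)]$.

With (3.10) and (3.11) inserted, (3.7) is a single explicit equation between $x$ and $\beta$. The steps are reversible, and there are at most two stable branches. So the coexisting pairs are exactly its solutions with $x>0$, $\bar\rho>0$, $0<y_{1,2}<1$ and $Y\ge X$ in both phases.

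Evaluate $t$ and $j$ from (3.1) in either phase. The coexistence curve at angular momentum $J$ is then

$$T=\frac t{4\pi l},\qquad P=\frac{m(m+1)}{16\pi l^2},\qquad l=\Big(\frac{8\pi J}{\omega j}\Big)^{1/m}.\tag{3.12}$$

**Five dimensions.** For $d=5$ and $k=1$ the remaining equation can be solved. Here $\rho=z-j^2/[z^2(1+z)]$, and

$$g=z-z^2+j^2\Big(\frac2{z^2}+\frac1z-\frac1{1+z}\Big),$$

$$\frac{t^2}4=4+4z+\frac1z-j^2\Big(\frac1{z^4}+\frac3{z^3}+\frac1{z^2}-\frac1z+\frac1{1+z}\Big).\tag{3.13}$$

Put $\zeta=z_1+z_2$, $\Pi=z_1z_2$ and $\Delta=1+\zeta+\Pi$. Equating $g$ and $t^2$ in the two phases and dividing by $z_2-z_1$ gives

$$1-\zeta=j^2\Big(\frac{2\zeta}{\Pi^2}+\frac1\Pi-\frac1\Delta\Big),\tag{3.14}$$

$$\frac1\Pi-4=j^2\Big(\frac{\zeta(\zeta^2-2\Pi)}{\Pi^4}+\frac{3(\zeta^2-\Pi)}{\Pi^3}+\frac\zeta{\Pi^2}-\frac1\Pi+\frac1\Delta\Big).$$

When $j^2$ is eliminated, the result factorizes:

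$$(\zeta^2-4\Pi)\,\big[4\zeta\Pi^2+(4\zeta^2+\zeta-1)\Pi-\zeta(1-\zeta^2)\big]=0.$$

The first factor is $(z_2-z_1)^2$, and (3.14) requires $\zeta<1$. Therefore

$$\Pi=\frac{1-\zeta-4\zeta^2+\sqrt{1-2\zeta+9\zeta^2+8\zeta^3}}{8\zeta},\qquad \zeta_c<\zeta<1.\tag{3.15}$$

The lower limit comes from $\zeta^2>4\Pi$. It is the positive root $\zeta_c\approx0.74553$ of $\zeta^4+4\zeta^3+5\zeta^2-\zeta-4$.

The whole range is covered. The parameter $\zeta$ varies continuously along the coexistence curve, it equals $\zeta_c$ at the critical point, and by (3.14) and (3.15) it tends to $1$ as $j\to0$.

Equations (3.12)–(3.15) give $P$ and $T$ in closed form. At $\zeta_c$ they give $P_c\approx0.029418\,J^{-2/3}$ and $T_c\approx0.156284\,J^{-1/3}$, in agreement with the numerical values of Ref. [12].

### C. The $P$–$T$ curves and the Clapeyron equation

We now restore $\lambda$ and hold $J$ fixed. The dependence on pressure is controlled by

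$$W=\Big(\frac{\partial t}{\partial\lambda}\Big)_s=\Big(\frac{\partial\mathcal V}{\partial s}\Big)_\lambda .$$

At fixed $s$ and $j$, Eq. (2.3) gives $m\,d\ln r=k\,d\ln y$ and $(1+\eta+w)\,d\ln y=w\,(d\ln\lambda+2\,d\ln r)$. It follows that

$$W=r\,(m+1+k\delta q),\qquad q=\frac Q{m(y+\rho)+(n+1)\rho\delta},$$

$$m+1-mq=\frac{mn/\rho+(m+1)(n+1)}{m\eta/\rho+m(1+\eta)+n+1}.$$

Along an isobar $\theta\ln\eta=(1+\eta)Y\ge2$, so $\eta/\rho$ does not decrease. The last fraction is thus positive and decreasing. Hence $q$ increases and stays below $(m+1)/m$. Wherever $Q>0$, we obtain

$$W>0,\qquad \theta W\ge r\,(m+1-kyYq)>0,\tag{3.16}$$

using $kY<m$. By (3.3), this holds from the first spinodal state onward.

Take $n\ge1$ and $P_-<P<P_c$. The isobar has a minimum $t_1$, a maximum $t_2$ and a minimum $t_3$, at entropies $s_1<s_2<s_3$. These are nondegenerate, and $dt_i/d\lambda=W(s_i)$. The small branch is $s_1\le s\le s_2$, and the large branch is $s\ge s_3$.

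Let $g_S(t)$ and $g_L(t)$ be the free energies of the two branches. Where both exist, $g_L-g_S$ decreases with $t$ at the rate $s_L-s_S$. By (2.6) it is negative at $t_2$. If $t_1\le t_3$, it is positive at $t_3$. The phase sequence is therefore decided by the signs of

$$t_1-t_3\qquad\text{and, when }t_1\ge t_3,\qquad E=g_S(t_1)-g_L(t_1).$$

By (3.16), both decrease strictly with the pressure:

$$\frac{d(t_1-t_3)}{d\lambda}=W(s_1)-W(s_3)<0,\qquad \frac{dE}{d\lambda}=-\int_{s_1}^{s_L}\big[W(s)-W(s_1)\big]\,ds<0 .$$

As $P\to P_c$, the points $s_2$ and $s_3$ merge, so $t_1-t_3$ becomes negative. Near $P_-$ both quantities are positive, as we now check.

- If $P_->0$, the points $s_1$ and $s_2$ merge as $P\to P_-$. In the limit $t_1=t_2>t_3$, and $E>0$ by (2.6).
- If $P_-=0$, then $lt_1\to\infty$ and $lt_3\to t_{\rm Sch}$. By (2.4), $g_S(t_1)>0$, since $\rho<1$ on the spinodal. Also $g_L(t_1)<0$, since on the large branch at $t_1$ we have $\rho\to\infty$ and $\delta(1+z)\le j^2/s^2\to0$.

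There is thus a unique $P_z\in(P_-,P_c)$ at which $t_1=t_3$. At this pressure $E<0$ by (2.6). So there is a unique $P_t\in(P_-,P_z)$ at which $E=0$.

For $n=0$ the small branch extends down to $t=0$, and $g_L-g_S$ has exactly one zero for every $P<P_c$. We have proved the following.

> **Result 2.** For $k$ equal nonzero angular momenta and $d\ge2k+4$, there are unique pressures $0<P_t<P_z<P_c$ with the following behaviour as the temperature rises.
>
> - For $P<P_t$ there is no transition.
> - For $P_t<P<P_z$ there is a zeroth order transition from large to small black holes, followed by a first order transition back to large ones.
> - For $P_z\le P<P_c$ there is exactly one transition, of first order, from small to large black holes.
> - For $P>P_c$ there is no transition.
>
> The critical point at $P_c$ is the only equilibrium critical point. For $d=2k+3$ there is exactly one first order transition for each $0<P<P_c$, and none above $P_c$.

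The lower end $P_t$ of the coexistence curve is the solution of (3.7) at which $Y=X$ in the small phase.

Along the coexistence curve $dG_1=dG_2$, so $dP/dT=\Delta S/\Delta V$. We evaluate this with (2.4). Subtracting the Smarr relations of the two phases, with $\Delta M=T\Delta S$, gives a second form.

> **Result 3.** For $k$ equal nonzero angular momenta and $d\ge2k+3$, the coexistence curve is given by (3.7) and (3.10)–(3.12), and for $d=5$, $k=1$ by (3.12)–(3.15). Its Clapeyron equation is
>
> $$\frac{dP}{dT}=\frac{(d-1)(d-2)\sinh\sigma}{4l\sqrt{\bar\rho}\,\big[(d-2-k)\sinh(\sigma+x)+(k/\bar y)\sinh\gamma\big]},\tag{3.17}$$
>
> and it satisfies
>
> $$\frac{d\ln P}{d\ln T}=2+\frac{(d-2)\,kJ\,(\Omega_1-\Omega_2)}{P\,\Delta V}>2 .\tag{3.18}$$

The inequality holds because $\Omega_1>\Omega_2$ by (3.3) and $\Delta V>0$ by (3.16).

## IV. Discussions

We have applied the equal area law to the exact Kerr–AdS equation of state. The slow rotation treatment of Ref. [7] gives, in every dimension, a coexistence curve that runs down to $T=P=0$. For singly spinning black holes above four dimensions, the exact curve does so only when $d=5$. For every $d\ge6$ it ends at a positive temperature and pressure, where the small phase reaches its spinodal. This proves in all dimensions the picture obtained numerically in Refs. [11,12].

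The condition $d\ge2k+4$ says that at least one angular momentum vanishes in even dimensions, and at least two vanish in odd dimensions. It is the familiar condition for an ultraspinning regime [20]. Result 1 shows that it is also necessary and sufficient for reentrance, whatever the ratios of the nonzero angular momenta. For unequal angular momenta we have proved that a reentrant window exists, but we have not determined the number of windows or the rest of the phase diagram.

As in the earlier work, we have compared only members of the Kerr–AdS family, and stability has meant positive heat capacity. Thermal radiation, other horizon topologies and dynamical instabilities [21] are not included. The exact coexistence data found here provide a basis for deciding which parts of the phase diagram survive when they are.
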